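# On the Equivalence of BSS and Bit Computability of Real Sets

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an elementary proof of Braverman's theorem that a bounded subset of $\mathbb{R}^k$ is bit-computable if and only if it is computable by a BSS machine with computable constants, a prescribed error and a computably bounded running time. The proof needs neither quantifier elimination nor the theory of field extensions.

## 1 Introduction

Our aim is to prove, from first principles, the theorem which connects the two standard models of computation over the reals.

In the BSS model [BSS89, BCSS98] a machine stores real numbers and compares them exactly. In the bit model [Wei00] a Turing machine works with rational approximations. As they stand, the two models are incomparable. Braverman [Brv05] modified the first in three ways: the constants must be computable, an error $\varepsilon$ is allowed, and the running time must be computably bounded in terms of $\varepsilon$. The central result of his paper, Theorem 9 there, is that the modified model computes exactly the bit-computable bounded sets.

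The difficulty is that a BSS machine may accept a very thin set, which no amount of sampling will find. Braverman's proof, the only earlier one we know of, deals with this in two stages. First, it learns to determine signs of polynomials in the constants $a_1,\ldots,a_l$ of the machine, by an induction along the fields $\mathbb{Q}(a_1,\ldots,a_i)$ with separate algebraic and transcendental cases. Second, it applies Tarski's quantifier elimination algorithm [Tar51], which it quotes without proof.

We replace the first stage by one use of Hilbert's basis theorem. We replace the second by a comparison of the minimum of one polynomial with one integer, arranged so that the two cannot be equal. Plain approximation then finishes the job. Besides the basis theorem we use only calculus, a determinant, and Cauchy's bound on the roots of a polynomial in one variable. Nothing is quoted from real algebraic geometry.

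The ingredients have a history. That equality is decidable in a finitely generated field is classical [FS56], and the pair of searches in lemma 4 is an old device (cf. [McK43]). Encoding a computation by equations goes back to [BSS89]. Deforming a polynomial by high even powers belongs to the critical point method (see [Ren92], [BPR03]), and Hanzon and Jibetean [HJ03] use this deformation to obtain a minimum as an eigenvalue.

Closest to our lemma 5 are two recent papers which place the existential theory of the reals in the counting hierarchy. Section 1.2 of [OAI26] has the same penalized minimum, the same boundedness criterion and the same characteristic polynomial. It also combines continuity with root bounds, comparing the minimum with a growing function. Section 2.2 of [Mei26] uses an extreme coefficient of such a characteristic polynomial, together with integer height estimates and a quoted bound on the size of a solution. Lemma 5 is a variant of these arguments in which the minimum is compared with a constant. It needs no growth rate, height or bound on solutions, and it works directly with computable real coefficients. Our contribution is this variant and the resulting proof of Braverman's theorem.

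Section 2 recalls the two models, and section 3 proves the theorem. Section 4 is independent of section 3. It gives a short proof of the other characterization of computable sets in [Brv05], by weak computability.

## 2 The Models

Throughout, $\mathbb{D}$ is the set of dyadic rationals, $B(x,r)$ is the open Euclidean ball, and $\operatorname{dist}(x,\emptyset)=\infty$. A real number is *computable* if a Turing machine can approximate it to any requested precision.

### 2.1 The Bit Model

**Definition 1** *A set $C\subset\mathbb{R}^k$ is* bit-computable *if some computable function $f:\mathbb{D}^k\times\mathbb{N}\to\{0,1\}$ satisfies*

$$
f(d,n)=\begin{cases}1&\text{if } B(d,2^{-n})\cap C\neq\emptyset,\\ 0&\text{if } B(d,2\cdot 2^{-n})\cap C=\emptyset.\end{cases}\tag{1}
$$

Either value is allowed in the remaining case.

### 2.2 The Modified BSS Model

A BSS machine is a finite program with finitely many real constants. It moves real numbers between cells, performs $+,-,\cdot,\div$ on them, and branches on exact comparisons. It can simulate a Turing machine using only the constants $0$ and $1$.

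**Definition 2** *A set $C\subset\mathbb{R}^k$ is $BSS_{\mathcal C}^{\varepsilon,b}$-computable if there are a BSS machine $M$ with computable constants and a computable function $\tau:\mathbb{N}\to\mathbb{N}$ with the following property. For all $x\in\mathbb{R}^k$ and $\varepsilon>0$, the computation $M(x,\varepsilon)$ outputs $0$ or $1$ within $\tau(\lfloor 1/\varepsilon\rfloor)$ steps. The output is $1$ if $x\in C$, and $0$ if $\operatorname{dist}(x,C)>\varepsilon$.*

## 3 Equivalence of the Models

**Theorem 3** ([Brv05], Theorem 9) *For a bounded set $C\subset\mathbb{R}^k$, bit-computability and $BSS_{\mathcal C}^{\varepsilon,b}$-computability are equivalent.*

### 3.1 From the Bit Model to the BSS Model

This direction is routine, and we argue essentially as in [Brv05]. Let $f$ be as in (1), and fix an integer $\rho\ge1$ with $C\subset[-\rho,\rho]^k$.

On input $(x,\varepsilon)$, find $j=\lfloor 1/\varepsilon\rfloor$ by counting. Take the least $n$ with $3\cdot2^{-n}\le 1/(j+1)$, so that $3\cdot 2^{-n}<\varepsilon$. Compute $f(d,n)$ at every point $d$ of the grid $(2^{-(n+k)}\mathbb{Z})^k\cap[-\rho,\rho]^k$. Output 1 exactly when some grid point has $f(d,n)=1$ and $|x-d|^2<2^{-2n}$.

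If $x\in C$, the nearest grid point passes both tests. If the output is 1, then $\operatorname{dist}(x,C)<2^{-n}+2\cdot2^{-n}<\varepsilon$. The grid and the runs of $f$ depend only on $j$, so simulating them gives a computable bound $\tau(j)$ on the running time.

### 3.2 The Constants

For the converse, fix a machine $M$ as in definition 2, with constants $a=(a_1,\ldots,a_l)$. Let $A=\mathbb{Q}[a]\subset\mathbb{R}$. We represent an element $p(a)$ of $A$ by the polynomial $p\in\mathbb{Q}[y_1,\ldots,y_l]$. A Turing machine can then add and multiply elements of $A$, and approximate them to any precision.

**Lemma 4** *There is an algorithm which, given $p\in\mathbb{Q}[y_1,\ldots,y_l]$, decides whether $p(a)=0$.*

**Proof:** The polynomials vanishing at $a$ form an ideal. By Hilbert's basis theorem it has finitely many generators $g_1,\ldots,g_r$, which we write into the program. Search in parallel for polynomials $h_i$ over $\mathbb{Q}$ with $p=\sum h_ig_i$, and for an approximation of $p(a)$ showing that $p(a)\ne0$. Exactly one of the searches succeeds. ∎

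As in [Brv05], the algorithm depends nonuniformly on the constants. This is harmless, since $M$ is fixed.

We use the lemma to find leading coefficients. By Cauchy's bound, the roots of $c_\nu z^\nu+\ldots+c_0$ with $c_\nu\ne0$ have absolute value at most $1+\sum_{i<\nu}|c_i/c_\nu|$. Consequently:

$(*)$ *Given a nonzero $q\in A[z]$, we can compute an integer $b\ge1$ such that $q$ has no root in $[b,\infty)$.*

### 3.3 Real Solutions

**Lemma 5** *There is an algorithm which decides whether a given finite system of polynomial equations with coefficients in $A$ has a real solution.*

**Proof:** Write the equations as $f_j(x)=0$ with $x=(x_1,\ldots,x_m)$, and let $F=\sum f_j^2$. We must decide whether $F$ has a real zero. Choose an even $e\ge2$ with $e>\deg F$, and for $\lambda>0$ put

$$
G(x,\lambda)=\lambda F(x)+\sum_{i=1}^m x_i^e,\qquad \mu(\lambda)=\min_{x\in\mathbb{R}^m}G(x,\lambda).
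$$

The minimum exists because $G\ge\sum x_i^e$. As a minimum of nondecreasing affine functions of $\lambda$, the function $\mu$ is nondecreasing and concave on $(0,\infty)$. In particular it is continuous.

**The function $\mu$ is bounded exactly when $F$ has a zero.** If $F(z)=0$, then $\mu(\lambda)\le\sum z_i^e$ for all $\lambda$. Suppose that $F$ has no zero, and let $c>0$. On the compact set $\{\sum x_i^e\le c\}$ we have $F\ge\delta$ for some $\delta>0$, and outside this set $G>c$. Hence $\mu(\lambda)>c$ once $\lambda>c/\delta$.

**An equation for $\mu$.** At a point $x$ where the minimum is attained the gradient vanishes:

$$
x_i^{e-1}=-\frac{\lambda}{e}\,\frac{\partial F}{\partial x_i}(x),\qquad i=1,\ldots,m.\tag{2}
$$

The right-hand sides have degree less than $e-1$ in $x$. So replacing a factor $x_i^{e-1}$ of a monomial according to (2) produces only terms of lower total degree in $x$. Repeating this, we can rewrite any polynomial in $A[x,\lambda]$ as an $A[\lambda]$-linear combination of the monomials in $x$ whose exponents are all less than $e-1$.

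Let $u(x)$ be the column vector of these finitely many monomials. Rewriting each entry of $G\cdot u$, we compute a square matrix $W(\lambda)$ over $A[\lambda]$ such that

$$
G(x,\lambda)\,u(x)=W(\lambda)\,u(x)\qquad\text{whenever (2) holds.}
$$

One entry of $u(x)$ is $1$, so $u(x)\neq0$ and $\mu(\lambda)$ is an eigenvalue of $W(\lambda)$. Compute $P(\lambda,T)=\det(T\cdot I-W(\lambda))\in A[\lambda,T]$. This polynomial is monic in $T$, hence nonzero, and

$$
P(\lambda,\mu(\lambda))=0\qquad\text{for all }\lambda>0.\tag{3}
$$

**A level which $\mu$ does not cross.** Using lemma 4, write

$$
P(\lambda,T)=\lambda^sQ(T)+(\text{terms of lower degree in }\lambda),\qquad Q\ne0.
$$

By $(*)$, compute an integer $t\ge1$ such that $Q$ has no root in $[t,\infty)$. Then $P(\lambda,t)$ is a nonzero polynomial in $\lambda$. By $(*)$ again, compute an integer $L\ge1$ such that it has no root in $[L,\infty)$. By (3), $\mu(\lambda)\ne t$ for all $\lambda\geq L$. So the continuous function $\mu-t$ has a constant sign on $[L,\infty)$.

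If $F$ has no zero, then $\mu\to\infty$ and the sign is positive. If $F$ has a zero, then $\mu$ increases to a finite limit $\mu^*$. Dividing (3) by $\lambda^s$ and letting $\lambda\to\infty$ gives $Q(\mu^*)=0$. Hence $\mu^*<t$, and the sign is negative. Thus

$$
\mu(L)<t\ \text{ if $F$ has a zero},\qquad \mu(L)>t\ \text{ if it has none.}\tag{4}
$$

**The test.** Outside the cube $[-t,t]^m$ we have $G>t$. So (4) remains true with $\mu(L)$ replaced by the minimum of $G(\cdot,L)$ over the cube. This minimum can be approximated to any precision by evaluating on a fine grid, since bounds on the coefficients give a Lipschitz constant on the cube. It differs from $t$, so a good enough approximation shows which case of (4) holds. ∎

**Example:** Take the system $x=0$, $c=0$, where $c\in A$, and let $e=4$. Then $\mu(\lambda)=\lambda c^2$ and $P=(T-\lambda c^2)(T-\lambda c^2+\lambda^2/4)^2$. If $c=0$, then $Q=T/16$ and $\mu(L)=0<t$. If $c\neq0$, then $Q=-c^2/16$, and $L$ exceeds the root $t/c^2$ of $P(\lambda,t)$. Hence $\mu(L)>t$, however small $c$ is.

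### 3.4 From the BSS Model to the Bit Model

We can now finish the proof of theorem 3. Given $(d,n)$, put $\varepsilon=2^{-(n+1)}$. Run $M(x,\varepsilon)$ symbolically for $\tau(2^{n+1})$ steps, with $x$ a tuple of variables, following both outcomes of every comparison. This gives finitely many halting paths, and every real $x$ follows one of them.

For each halting path we write down a system of equations over $A$. The result of each arithmetic operation gets a new variable $w$, so every cell holds a variable or an element of $A$. The operations, and the outcomes of the comparisons along the path, are translated as follows, with a new variable $z$ each time.

| Step on the path | Equations |
|---|---|
| $w:=u+v$, $\ u-v$ or $uv$ | $w=u+v$, $\ w=u-v$ or $w=uv$ |
| $w:=u/v$ | $vz=1,\ \ w=uz$ |
| $u=v$ | $u-v=0$ |
| $u\ne v$ | $(u-v)z=1$ |
| $u\ge v$ | $u-v=z^2$ |
| $u>v$ | $(u-v)z^2=1$ |

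Add the equation saying that the output is $1$, and the equation $|x-d|^2+z^2=2^{-2n}$ with one more new variable $z$. The system has a real solution exactly when some $x$ with $|x-d|\le2^{-n}$ follows this path and receives the output 1. Apply lemma 5 to each system. Set $f(d,n)=1$ if one of them is solvable, and $f(d,n)=0$ otherwise.

If $B(d,2^{-n})$ contains a point $x\in C$, then $M(x,\varepsilon)=1$, and so $f(d,n)=1$. Conversely, if $f(d,n)=1$, then $M(x,\varepsilon)=1$ for some $x$ with $|x-d|\le2^{-n}$. Such an $x$ has $\operatorname{dist}(x,C)\le\varepsilon$, so

$$
\operatorname{dist}(d,C)\le2^{-n}+\varepsilon<2\cdot2^{-n},
$$

and $B(d,2\cdot2^{-n})$ meets $C$. Thus $f$ satisfies (1), and theorem 3 is proved. ∎

### 3.5 Notes on the Proof

A test for real zeros cannot be avoided, because theorem 3 implies one for each fixed number $m$ of variables. Enumerate $A[x_1,\ldots,x_m]$ as $F_1,F_2,\ldots$. Let $C$ consist of $\{0\}\times[-1,1]^m$ and all points $(2^{-j},y)$ with $y\in(-1,1)^m$ and

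$$
F_j\left(\frac{y_1}{1-y_1^2},\ldots,\frac{y_m}{1-y_m^2}\right)=0.
$$

This set is $BSS_{\mathcal C}^{\varepsilon,b}$-computable: accept on $[0,\varepsilon]\times[-1,1]^m$, and elsewhere test membership exactly, which involves only the $j$ with $2^{-j}>\varepsilon$. Now cover $\{2^{-j}\}\times[-1,1]^m$ by finitely many balls $B(d,2^{-(j+3)})$ with dyadic centers on it. By (1), $F_j$ has a real zero exactly when $f(d,j+3)=1$ for one of these centers.

## 4 Weak Computability

An *oracle* for $x\in\mathbb{R}^k$ is a function $\phi:\mathbb{N}\to\mathbb{D}^k$ with $|\phi(i)-x|<2^{-i}$ for all $i$. A set $C$ is *weakly computable* if some oracle Turing machine $M^\phi(n)$ behaves as follows on every oracle for every $x$. It halts with output 0 or 1, the output is 1 if $x\in C$, and the output is 0 if $B(x,2^{-n})\cap C=\emptyset$. The notion is due to Chou and Ko [CK95].

The following theorem is proved in [Brv05] using a ternary tree of oracles and König's lemma. The usual compactness argument of computable analysis (cf. [Wei00]) is shorter. We record it for completeness and claim no novelty for it.

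**Theorem 6** ([Brv05], Theorem 13) *Weak computability of $C\subset\mathbb{R}^k$ is equivalent to its bit-computability.*

**Proof:** *Bit-computable $\Rightarrow$ weakly computable.* Output $f(\phi(n+2),n+2)$. This is 1 for $x\in C$, and if it is 1 then $\operatorname{dist}(x,C)<3\cdot2^{-(n+2)}<2^{-n}$.

*Weakly computable $\Rightarrow$ bit-computable.* Given $(d,n)$, enumerate the finite lists of dyadic answers $\phi(0),\ldots,\phi(m)$ on which $M^\phi(n+1)$ halts without further queries. To each list attach the open convex set $U=\bigcap_{i\le m}B(\phi(i),2^{-i})$, labeled by the output. These sets cover $\mathbb{R}^k$. A list extends to an oracle for any point of its set $U$. So a set labeled 0 misses $C$, and every point of a set labeled 1 is within $2^{-(n+1)}$ of $C$.

Search for an $r$ such that every closed dyadic cube of side $2^{-r}$ meeting $\overline{B(d,2^{-n})}$ lies in one of the first $r$ sets. Containment can be checked on the vertices of the cube. The search ends by compactness of the closed ball and Lebesgue's number lemma. Choose one containing set for each cube, and let $f(d,n)$ be the largest label chosen.

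If $B(d,2^{-n})$ contains a point of $C$, then the set chosen for a cube containing that point has label 1. If some chosen label is 1, then a point of the closed ball is within $2^{-(n+1)}$ of $C$, so $\operatorname{dist}(d,C)<2\cdot2^{-n}$. Hence (1) holds. ∎
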